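\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Remark}[lemma]{\sc Remark}
\newtheorem{Example}[lemma]{\sc Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\hS}{\widehat{\mathrm{S}}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hB}{\widehat{\mathrm{B}}}
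\newcommand{\W}{\mathrm{W}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator*{\holim}{holim}

\title{Rational models from curved absolute $\mathcal{L}_\infty$-algebras: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of Roca i Lucio's theorem that curved absolute $\LL_\infty$-algebras model the rational homotopy types of finite type nilpotent spaces, connected or not. We use no model structure on algebras, no linear duality and no Sullivan models. The proof rests on one lemma: a central extension integrates to a fiber sequence. This lemma gives the fibrancy and the homotopy invariance of the integration functor. It also reduces the theorem to simplicial vector spaces, where it comes down to the Koszul complex. The finite type hypothesis disappears: for every simplicial set, the unit of the integration adjunction is the Bousfield--Kan $\Q$-completion.
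\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\textbf{Global picture.} The solutions of the Maurer--Cartan equation in a nilpotent dg Lie or $\LL_\infty$-algebra are the vertices of a Kan complex, by the work of V.~Hinich \cite{Hin97} and E.~Getzler \cite{Get09}. For complete algebras this construction has a left adjoint, which produces rational models of spaces; see Buijs--F\'elix--Murillo--Tanr\'e \cite{BFMT20} and Robert-Nicoud--Vallette \cite{RNV20}. Since $0$ is always a solution, these theories carry a base point. V.~Roca i Lucio removed it in \cite{RiL22} by means of \textit{curved absolute} $\LL_\infty$-algebras. He built an adjunction $\LL\dashv\RR$ between simplicial sets and these algebras, and proved that its unit $\eta_X\colon X\to\RR\LL(X)$ is a rational homotopy equivalence when $X$ is nilpotent and of finite type. This is the theorem we prove again.

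\medskip

\textbf{Motivations.} The original proof is indirect. It uses the model structures of Le Grignou--Lejay \cite{LL18}, a second transferred model structure on curved coalgebras, and a homotopical theory of linear duality. With these it identifies $\RR\LL(X)$ with the derived Sullivan realization of the polynomial forms on $X$. It then quotes the same theorem for Sullivan's functors, due to Bousfield--Gugenheim \cite{BG76} for connected spaces and to Lazarev--Markl \cite{LM15} in general.

For complete dg Lie algebras, F\'elix--Fuentes--Murillo \cite{FFM24} identified the unit with the $\Q$-completion without finiteness assumptions. Their proof starts from the finite type case, hence again from \cite{BG76}, and goes on to build models of the nilpotent quotients of a minimal Lie model. Campos--Fuentes \cite[Theorem A]{CF26} have recently obtained this identification, for all simplicial sets, for a model in strict curved Lie algebras. Theorem~\ref{B} below is the counterpart of these results for absolute algebras. Our contribution is its proof, which does not deduce it from any other algebraic model of spaces.

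\medskip

\textbf{Framework and methods.} The argument has three steps.
\begin{enumerate}
\item A central extension of algebras integrates to a natural fiber sequence. So $\RR$ preserves any homotopy limit that can be seen on the graded pieces of a central filtration.
\item The graded pieces of $\LL(X)$ depend only on the chain complex of $X$, and the Bousfield--Kan resolution of $X$ splits on chains. So $\RR\LL(X)$ is the homotopy limit of the values of $\RR\LL$ on this resolution, whose terms are simplicial vector spaces.
\item On a simplicial vector space the unit is a weak equivalence. After a change of filtration, this is the homology of the cobar construction of a symmetric coalgebra.
\end{enumerate}

These ingredients have precedents. Induction over central extensions goes back to Goldman--Millson \cite{GM88}. It is used for complete $\LL_\infty$-algebras in \cite{DR15} and \cite{Ban17}, the latter for descent; see \cite{Get24} for curved pronilpotent algebras. The second step is a standard use of the resolution of \cite{BK72}, compare \cite{Bou03}, and reduction to Eilenberg--MacLane spaces is also the strategy of \cite{Man01}. The change of filtration is Deligne's d\'ecalage \cite{Del71}; a Goldman--Millson theorem for later pages of a spectral sequence appears in \cite{Sch19}.

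From \cite{RiL22} we take only the definitions. The other results we quote are classical, and they are stated in the Appendix.

\medskip

\textbf{Main results.} The first step alone proves the basic theorem on the integration functor, which is the second theorem in the introduction of \cite{RiL22}.

\begin{theoremintro}[Theorem \ref{thm:integration}]
On complete curved absolute $\LL_\infty$-algebras, the functor $\RR$ takes values in Kan complexes. It sends surjections to Kan fibrations. It sends weak equivalences and graded quasi-isomorphisms to weak homotopy equivalences.
\end{theoremintro}

The other two steps compute the unit.

\begin{theoremintro}[Theorem \ref{thm:completion}]\label{B}
For every simplicial set $X$, there is a natural zig-zag of weak equivalences under $X$ between $\RR\LL(X)$ and the Bousfield--Kan completion $\Q_\infty X$.
\end{theoremintro}

The third theorem in the introduction of \cite{RiL22} follows, without its finite type hypothesis.

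\begin{theoremintro}[Corollary \ref{cor:models}]
If every component of $X$ is nilpotent, then $\eta_X\colon X\to\RR\LL(X)$ is a rational homotopy equivalence.
\end{theoremintro}

The applications of \cite{RiL22} to mapping spaces and to deformation theory are not treated here.

\subsection*{Conventions}
The ground field has characteristic $0$, and it is $\Q$ in Section~\ref{sec:models}. Grading is homological. Lie and $\LL_\infty$-algebras are shifted: their operations are symmetric of degree $-1$, with signs such that $l_1=d$ and the other $l_n$ satisfy the usual curved $\LL_\infty$ relations. We write $C_*(X)$ for the normalized chains and $\Gamma(V)_n$ for the set of chain maps $C_*(\Delta^n)\to V$. As in \cite{RiL22}, a \textit{rational homotopy equivalence} is a map inducing an isomorphism on rational homology.

\section{Curved absolute $\LL_\infty$-algebras}
In this section, we recall the definitions of \cite{RiL22} in the form we need, and we single out the filtrations along which we will argue.

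\subsection{Algebras and central filtrations}
Let $\TT$ be the free graded operad on symmetric operations $c_n$ of degree $-1$ and arity $n\neq1$. It is spanned by rooted trees. A vertex $c_0$ is called a \textit{cork}, and a tree is \textit{nontrivial} if it has at least one vertex. Let $\delta$ be the derivation of $\TT$ that sends $c_n$ to minus the sum of the two-vertex trees of arity $n$. Write $\TT^w(n)$ for the span of the trees with $w$ vertices and $n$ leaves. Grafting makes
\[
\hS(V)=\prod_{w,n\geq0}\TT^w(n)\otimes_{\Sy_n}V^{\otimes n}
\]
a monad on graded vector spaces. Its elements are \textit{series} of trees with leaves labeled by $V$.

\begin{Definition}[Curved absolute $\LL_\infty$-algebra]
This is an $\hS$-algebra $\gamma\colon\hS(\g)\to\g$ with a map $d\colon\g\to\g$ of degree $-1$ satisfying the Leibniz rule
\[
d\,\gamma\Big(\sum\tau(g_1,\dots,g_n)\Big)=\gamma\Big(\sum(\delta\tau)(g_1,\dots,g_n)+\sum\sum_i\pm\,\tau(g_1,\dots,dg_i,\dots,g_n)\Big)
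\]
and the identity $d^2=-l_2(l_0,-)$, where $l_n$ is the operation given by $c_n$. From now on we simply say \textit{algebra}. A chain complex is an algebra in which $\gamma$ kills all series of nontrivial trees.
\end{Definition}

For a graded subspace $I\subseteq\g$, let $[\g,I]$ be the image under $\gamma$ of the series of nontrivial trees in which every term has a label in $I$. If $dI\subseteq I$ and $[\g,I]\subseteq I$, then $\g/I$ is an algebra.

\begin{Definition}[Central ideals and central filtrations]
A \textit{central ideal} is a graded subspace $I$ with $dI\subseteq I$ and $[\g,I]=0$. A \textit{central filtration} is a sequence of graded subspaces $\g=G_0\supseteq G_1\supseteq\cdots$ such that
\[
dG_k\subseteq G_k,\qquad[\g,G_k]\subseteq G_{k+1},\qquad\g\cong\lim_k\g/G_k.
\]
\end{Definition}

A central ideal is a chain complex, since $d^2=-l_2(l_0,-)$ vanishes on it. For a central filtration, $\gr_k\g=G_k/G_{k+1}$ is a central ideal of $\g/G_{k+1}$. A filtration-preserving morphism is a \textit{graded quasi-isomorphism} if it is a quasi-isomorphism on every $\gr_k$.

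\begin{Example}[The canonical filtration]
Let $\W_k\g$ be the image under $\gamma$ of the series of trees with at least $k$ vertices. The Leibniz rule gives $d\W_k\g\subseteq\W_k\g$, and the associativity of $\gamma$ gives $[\g,\W_k\g]\subseteq\W_{k+1}\g$. The algebra $\g$ is \textit{complete} if $\g\cong\lim_k\g/\W_k\g$. In that case $\W$ is a central filtration, and it is the one we use unless another is specified.
\end{Example}

\subsection{The adjunction}
The complete cobar construction of a $u\mathcal{CC}_\infty$-coalgebra $C$ is a complete algebra $\hO C$ whose underlying $\hS$-algebra is $\hS(C)$. On a generator $e\in C$, the element $de-d_Ce$ is a series of nontrivial trees recording the decompositions of $e$. Hence
\begin{equation}\label{eq:gr}
\gr_k\hO C=\prod_{n\geq0}\TT^k(n)\otimes_{\Sy_n}C^{\otimes n},\quad\text{with differential induced by $d_C$ alone.}
\end{equation}
This is a functor of the chain complex $C$. It preserves quasi-isomorphisms, by the K\"unneth formula and the exactness of coinvariants and products. The functor $\hO$ has a right adjoint $\hB$, and a morphism $f$ of complete algebras is called a \textit{weak equivalence} if $\hB f$ is a quasi-isomorphism.

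The chains $C_*(X)$ form a $u\mathcal{CC}_\infty$-coalgebra, naturally in $X$. On simplices, the structure is dual to the one transferred from polynomial forms along Dupont's contraction. The adjunction is
\[
\LL(X)=\hO C_*(X),\qquad\RR(\g)_n=\Hom(\LL(\Delta^n),\g),
\]
and $\eta_X$ sends $\sigma\colon\Delta^n\to X$ to $\LL(\sigma)$. For a chain complex $V$ we have $\RR(V)=\Gamma(V)$.

We only need the first two operations of this structure. For $e\in C_*(X)$,
\begin{equation}\label{eq:d}
de=d_Ce-\epsilon(e)\,c_0-\tfrac12\,c_2(\Delta e)+(\text{terms on other nontrivial trees}).
\end{equation}
Here $\epsilon$ is the augmentation, and $\Delta\colon C_*(X)\to C_*(X)^{\otimes2}$ is a natural chain map with $\Delta v=v\otimes v$ on vertices. By acyclic models, $\Delta$ induces the usual coproduct on homology.

\section{Integration by central extensions}
In this section, we show that a central extension integrates to a fiber sequence. We deduce a descent statement and the main properties of $\RR$.

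\subsection{Central extensions}
A linear map $x\colon C_*(\Delta^n)\to\g$ of degree $0$ extends uniquely to a map of $\hS$-algebras $\tilde x\colon\LL(\Delta^n)\to\g$. Put $\Phi=d\tilde x-\tilde xd$, and let $F(x)$ be the restriction of $\Phi$ to $C_*(\Delta^n)$. Subtracting the Leibniz rules of the two algebras gives
\begin{equation}\label{eq:Phi}
\Phi\Big(\sum\tau(e_1,\dots,e_m)\Big)=\gamma\Big(\sum\sum_i\pm\,\tau(xe_1,\dots,F(x)e_i,\dots,xe_m)\Big).
\end{equation}
So $\RR(\g)_n$ is the set of those $x$ with $F(x)=0$.

Fix a central ideal $I\subseteq\g$, and let $\partial$ be the differential of the complex of graded maps $C_*(\Delta^n)\to I$. Define two simplicial sets by
\begin{align*}
P_n&=\{x\colon C_*(\Delta^n)\to\g\text{ of degree }0\mid F(x)\text{ takes values in }I\},\\
K(I)_n&=\{z\colon C_*(\Delta^n)\to I\text{ of degree }-1\mid\partial z=0\}.
\end{align*}
The second is the Dold--Kan construction on the suspension of $I$. It is a simplicial vector space with $\pi_nK(I)=H_{n-1}(I)$.

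\begin{lemma}\label{lem:central}
The map $\RR(\g)\to\RR(\g/I)$ is a Kan fibration. There is a diagram
\[
\RR(\g/I)\longleftarrow P\xrightarrow{\ F\ }K(I),
\]
natural in $(\g,I)$, in which the left map is a trivial fibration and $F^{-1}(0)=\RR(\g)$. If $\RR(\g/I)$ is a Kan complex, then $F$ is a Kan fibration.
\end{lemma}

\begin{proof}
Let $x\in P_n$. Since $\tilde x$ preserves $l_0$ and $l_2$, we have $d\Phi+\Phi d=d^2\tilde x-\tilde xd^2=0$. By \eqref{eq:Phi} and centrality, $\Phi$ kills all series of nontrivial trees. Evaluating the previous identity on generators therefore gives $dF(x)+F(x)d_C=0$, that is, $F(x)\in K(I)_n$.

If $u\colon C_*(\Delta^n)\to I$ has degree $0$, then by centrality the extensions of $x+u$ and of $x$ agree on series of nontrivial trees. Hence
\[
F(x+u)=F(x)+\partial u.
\]
Suppose that $z\in K(I)_n$ agrees with $F(x)$ on a horn $\Lambda\subset\Delta^n$. The complex $C_*(\Delta^n,\Lambda)$ is contractible, so $z-F(x)=\partial u$ for some $u$ vanishing on $\Lambda$. Thus:
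\begin{itemize}
\item[$(*)$] we can achieve $F(x)=z$ by changing $x$, without changing it on $\Lambda$ or modulo $I$.
\end{itemize}

A linear map $x$ lies in $P$ exactly when its reduction modulo $I$ lies in $\RR(\g/I)$. To solve a lifting problem for $P\to\RR(\g/I)$ against $\partial\Delta^n\subset\Delta^n$, it is thus enough to lift to $\g$ the value on the top cell. So this map is a trivial fibration.

Given a horn in $\RR(\g)$ and a filler in $\RR(\g/I)$, lift the filler to $P$ and apply $(*)$ with $z=0$. This proves the first claim. Finally, if $\RR(\g/I)$ is a Kan complex then so is $P$. Given a horn in $P$ and a filler $z$ in $K(I)$, fill the horn in $P$ and apply $(*)$.
\end{proof}

\subsection{Descent}
Let $\g$ have a central filtration. Since $\RR(0)$ is a point, Lemma~\ref{lem:central} shows that the $\RR(\g/G_k)$ form a tower of fibrations of Kan complexes. Its limit is $\RR(\g)$, which is therefore a Kan complex.

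\begin{Proposition}\label{prop:descent}
Let $(\g\to\g_j)_{j\in J}$ be a cone on a small diagram of centrally filtered algebras and filtration-preserving morphisms. If $K(\gr_k\g)\to\holim_JK(\gr_k\g_j)$ is a weak equivalence for every $k$, then so is $\RR(\g)\to\holim_J\RR(\g_j)$.

In particular, $\RR$ sends graded quasi-isomorphisms of centrally filtered algebras to weak equivalences.
\end{Proposition}

\begin{proof}
We show by induction that $\RR(\g/G_k)\to\holim_J\RR(\g_j/G_k)$ is a weak equivalence. For $k=0$ both sides are points. For the inductive step, apply Lemma~\ref{lem:central} to the central ideals $\gr_k$ of $\g/G_{k+1}$ and of the $\g_j/G_{k+1}$. By \ref{A:holim} we obtain a square whose vertical maps are fibrations of Kan complexes:
\[
\begin{array}{ccc}
P&\longrightarrow&\holim_JP_j\\
\downarrow&&\downarrow\\
K(\gr_k\g)&\longrightarrow&\holim_JK(\gr_k\g_j).
\end{array}
\]
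The top map is a weak equivalence by induction, and the bottom one by assumption. So the map between the fibers over $0$ is one too, and this is the claim for $k+1$. Now pass to the limit of these two towers of fibrations. The last statement is the case where $J$ is a point.
\end{proof}

\subsection{The integration functor}

\begin{theorem}\label{thm:integration}
Let $f\colon\g\to\h$ be a morphism of complete algebras.
\begin{enumerate}
\item The simplicial set $\RR(\g)$ is a Kan complex.
\item If $f$ is surjective, then $\RR(f)$ is a Kan fibration.
\item If $f$ is a graded quasi-isomorphism or a weak equivalence, then $\RR(f)$ is a weak homotopy equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already seen (1).

For (2), put $I_k=\ker f\cap\W_k\g$. Then $\g/I_0=\h$, and $I_k/I_{k+1}$ is central in $\g/I_{k+1}$. Moreover $\g\cong\lim_k\g/I_k$, because $\g$ is complete and $\ker f=\bigcap_kf^{-1}(\W_k\h)$ is closed in it. By Lemma~\ref{lem:central}, $\RR(f)$ is the composite of a tower of fibrations.

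In (3), graded quasi-isomorphisms are covered by Proposition~\ref{prop:descent}. If $\hB f$ is a quasi-isomorphism, then $\hO\hB f$ is a graded quasi-isomorphism by \eqref{eq:gr}, so $\RR(\hO\hB f)$ is a weak equivalence. By a triangle identity, $\hB f$ is a retract of $\hB\hO\hB f$. Since $\RR=\Hom(C_*(\Delta^\bullet),\hB(-))$, it follows that $\RR(f)$ is a retract of $\RR(\hO\hB f)$.
\end{proof}

\begin{Remark}
In the model structure used in \cite{RiL22}, the fibrations are the surjections. The theorem thus recovers the fact that $\RR$ is a right Quillen functor. We will not use this.
\end{Remark}

\section{Rational homotopy models}\label{sec:models}
In this section, we compute the unit over $\Q$, first for simplicial vector spaces and then for all simplicial sets. By \eqref{eq:gr} and Proposition~\ref{prop:descent}, we already know that $\RR\LL$ sends rational homology isomorphisms to weak equivalences.

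\subsection{A Lie quotient}
Let $X$ be a simplicial set with a chosen vertex $a$. Put $\bar C=C_*(X)/\Q a$, and let
\[
\lie(X)=\prod_{m\geq1}\Lie(m)\otimes_{\Sy_m}\bar C^{\otimes m}
\]
be the free shifted Lie algebra on $\bar C$, completed with respect to the \textit{length} $m$. It is an $\hS$-algebra, with $c_2$ acting as the bracket and the other $c_n$ acting as zero. Let $\theta\colon\LL(X)\to\lie(X)$ be the surjection of $\hS$-algebras extending $C_*(X)\to\bar C$.

By naturality, $da$ is a series of trees labeled by $a$ only, so $\theta(da)=0$. Hence $e\mapsto\theta(de)$ extends to a continuous derivation $d$ of $\lie(X)$. The map $\TT\to\Lie$ kills the image of $\delta$, by the Jacobi identity, so the Leibniz rule gives $d\theta=\theta d$. Thus $\theta$ is a morphism of algebras, natural for pointed maps, and $d^2=0$ in $\lie(X)$. This quotient is the analogue of the pointed model of \cite{BFMT20}.

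\begin{lemma}\label{lem:lie}
The map $\RR(\theta)\colon\RR\LL(X)\to\RR(\lie(X))$ is a weak equivalence.
\end{lemma}

\begin{proof}
Call the leaves and the corks of a tree its \textit{tips}. Let $G_k\LL(X)$ consist of the series of trees with more than $k$ tips, and let $G_k\lie(X)$ consist of the series of terms of length more than $k$. Every tree has a tip, and a nontrivial tree with a leaf has at least two. So both filtrations are central, and $\theta$ preserves them.

Regard a cork as a leaf labeled by a new generator $c_0$ of degree $-1$. Let $\tilde C=C_*(X)\oplus\Q c_0$, with differential $e\mapsto d_Ce-\epsilon(e)c_0$; this is the augmented chain complex of $X$. By \eqref{eq:d}, the map $\gr_{m-1}\theta$ is
\[
\LL_\infty(m)\otimes_{\Sy_m}\tilde C^{\otimes m}\longrightarrow\Lie(m)\otimes_{\Sy_m}\bar C^{\otimes m},
\]
where $\LL_\infty(m)$ is the complex of trees without corks. The map $\LL_\infty(m)\to\Lie(m)$ is a quasi-isomorphism by \ref{A:koszul}. So is $\tilde C\to\bar C$, whose kernel $\Q a\oplus\Q c_0$ is acyclic. Proposition~\ref{prop:descent} applies.
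\end{proof}

\begin{lemma}\label{lem:discrete}
For a set $S$, the unit $S\to\RR\LL(S)$ is an isomorphism. If $S$ is pointed, so is the composite $S\to\RR(\lie(S))$.
\end{lemma}

\begin{proof}
Let $\g$ be concentrated in degrees $\leq0$, and let $x\in\RR(\g)_n$. Then $x$ vanishes on cells of positive dimension. Nontrivial trees take values of negative degree in $\g$, so for an edge $e$ we get $0=dx(e)=\tilde x(de)=x(d_Ce)$. Thus $x$ is constant and $\RR(\g)$ is discrete. This applies to $\LL(S)$ and to $\lie(S)$.

A vertex of $\RR\LL(S)$ is a finite sum $x=\sum\lambda_ss$ with $dx=-c_0-\frac12c_2(x,x)+\cdots$. Comparing the terms in $c_0$ and in $c_2$ with \eqref{eq:d} gives
\[
\sum\lambda_s=1,\qquad\lambda_s^2=\lambda_s,\qquad\lambda_s\lambda_t=0\quad(s\neq t).
\]
So $x\in S$. The second claim follows from Lemma~\ref{lem:lie}, since a weak equivalence of discrete simplicial sets is an isomorphism.
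\end{proof}

\subsection{Simplicial vector spaces}
Let $Y$ be a simplicial $\Q$-vector space, pointed at $0$. Write
\[
V=\pi_*(Y),\qquad V^+=V_{\geq1},\qquad H=H_*(Y;\Q),\qquad\bar H=H/\Q[0].
\]
Let $\fq(H)$ be Quillen's construction on the coalgebra $H$: the free shifted Lie algebra on $\bar H$, not completed, with the differential given on generators by $-\frac12$ times the bracket of the coproduct. The image of the Hurewicz map $V^+\to H$ is primitive, so it consists of cycles of $\fq(H)$.

\begin{lemma}\label{lem:koszul}
The Hurewicz map $V^+\to\fq(H)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The enveloping algebra $U$ of the dg Lie algebra $s^{-1}\fq(H)$ is the cobar construction of $H$, so $H_*(U)=\Cotor^H(\Q,\Q)$. The coalgebra $H$ is the direct sum of the homologies of the components of $Y$. This $\Cotor$ only depends on the summand over which $\Q$ is a comodule, namely the homology of the component of $0$. That summand is $\Sym(V^+)$ by \ref{A:EM}. Hence, by \ref{A:PBW}, the composite
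\[
\Sym(s^{-1}V^+)\longrightarrow\Sym\big(H_*(s^{-1}\fq(H))\big)\xrightarrow{\ \cong\ }H_*(U)
\]
is an isomorphism. So the first map is an isomorphism, and so is its part of polynomial degree one.
\end{proof}

\begin{Proposition}\label{prop:vector}
For every simplicial $\Q$-vector space $Y$, the unit $\eta_Y$ is a weak equivalence.
\end{Proposition}

\begin{proof}
\textit{Reduction to one component.} Since $\RR\LL$ preserves weak equivalences, we may assume that $Y=\Gamma(V)=V_0\times\Gamma(V^+)$, where $V$ has zero differential. Each component of $Y$ then has a single vertex. By Lemma~\ref{lem:discrete}, $\eta_Y$ is a map over $\RR\LL(V_0)=V_0$, so it suffices to check the claim over each point of $V_0$. By naturality with respect to translations, it suffices to do so over $0$. By Lemmas~\ref{lem:lie} and~\ref{lem:discrete}, we are left to show that
\[
\Gamma(V^+)\longrightarrow\RR(\fk),\qquad\text{where }\fk=\ker\big(\lie(Y)\to\lie(V_0)\big),
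\]
is a weak equivalence.

The identity of $Y=\Gamma(V)$ is adjoint to a chain map $C_*(Y)\to V$, which kills the base point. Extending it by zero on brackets gives a morphism $\lie(Y)\to V$, which restricts to a morphism $\rho\colon\fk\to V^+$. By construction, $\RR(\rho)$ is a left inverse of the map above. We will show that $\rho$ is a graded quasi-isomorphism for suitable central filtrations. Proposition~\ref{prop:descent} will then conclude the proof.

\smallskip

\textit{The filtration.} Let $M_p\subseteq\lie(Y)$ be spanned by the brackets whose labels have total degree $p$. Such a bracket of length $m$ has degree $p-m+1$. Hence $\lie(Y)=\prod_{p\geq0}M_p$ and $\fk=\prod_{p\geq1}M_p$. Write $d=d_0+d_1+\cdots$, where the derivation $d_i$ raises length by $i$. Then $d_0$ is induced by $d_C$, and
\[
d_iM_p\subseteq M_{p+i-1},\qquad d_0^2=0,\qquad d_0d_1+d_1d_0=0.
\]
For $p\geq1$, put
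\[
Z_p=M_p\cap\ker d_0,\qquad D_p=Z_p\times\prod_{q>p}M_q.
\]
Every edge of $Y$ is a loop, so $Z_1=M_1$ and $D_1=\fk$. The relations above give $dD_p\subseteq D_p$. Since $d_0$ is a derivation, the bracket maps $D_p\otimes D_q$ to $D_{p+q}$. Each $D_p$ is the product of its parts of fixed length, so it is closed under convergent sums. Thus $G_k=D_{k+1}$ is a central filtration of $\fk$. We filter $V^+$ by $G_k=V_{\geq k+1}$, and $\rho$ preserves these filtrations.

\smallskip

\textit{The graded pieces.} We have $D_p/D_{p+1}=Z_p\oplus A$, with $A=M_{p+1}/Z_{p+1}$. The projection
\[
D_p/D_{p+1}\longrightarrow\big(Z_p/d_0M_{p+1},\,d_1\big)
\]
is a surjective chain map. Since $d_0$ maps $A$ isomorphically onto $d_0M_{p+1}$, the kernel is $dA\oplus A$ with $d$ injective on $A$. So the projection is a quasi-isomorphism.

By the K\"unneth formula and \eqref{eq:d}, its target is the summand of $\fq(H)$ whose labels have total degree $p$. The map $D_p/D_{p+1}\to V_p$ induced by $\rho$ factors through this summand, where it is a left inverse of the Hurewicz map. It is therefore a quasi-isomorphism by Lemma~\ref{lem:koszul}.
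\end{proof}

\subsection{The unit of the adjunction}
Let $X\to X^\bullet$ be the Bousfield--Kan resolution recalled in \ref{A:BK}. Thus $X^n=\Q^{n+1}X$, where $\Q X$ is the simplicial set of affine combinations of simplices of $X$.

\begin{theorem}\label{thm:completion}
For every simplicial set $X$, the natural maps under $X$
\[
\RR\LL(X)\longrightarrow\holim_\Delta\RR\LL(X^\bullet)\xleftarrow{\ \eta\ }\holim_\Delta X^\bullet\longleftarrow\Tot X^\bullet=\Q_\infty X
\]
are weak equivalences.
\end{theorem}

\begin{proof}
If $X$ is empty, all the terms are empty by Lemma~\ref{lem:discrete}. Otherwise, choosing a vertex makes each $X^n$ a simplicial vector space. The middle map is then a weak equivalence by Proposition~\ref{prop:vector}, and the right one by \ref{A:BK}.

Reading an affine combination of simplices as a chain defines a natural chain map $C_*(\Q X)\to C_*(X)$. It is a right action of the monad $\Q(-)$ on the functor $C_*$, so it provides the coaugmented cosimplicial chain complex $C_*(X)\to C_*(X^\bullet)$ with extra codegeneracies. By \eqref{eq:gr}, $K(\gr_k\LL(X))$ is a functor of the chain complex $C_*(X)$. Hence
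\[
K(\gr_k\LL(X))\longrightarrow K(\gr_k\LL(X^\bullet))
\]
has extra codegeneracies as well, and it is a homotopy limit cone by \ref{A:holim}. By Proposition~\ref{prop:descent}, the left map is a weak equivalence.
\end{proof}

\begin{Corollary}\label{cor:models}
If every component of $X$ is nilpotent, then $\eta_X\colon X\to\RR\LL(X)$ is a rational homotopy equivalence. This holds in particular for all finite type nilpotent simplicial sets.
\end{Corollary}

\begin{proof}
By \ref{A:BK}, the map $X\to\Q_\infty X$ is an isomorphism on rational homology. Apply Theorem~\ref{thm:completion}.
\end{proof}

\begin{Remark}
The theorem also gives the exact range of validity of the corollary: $\eta_X$ is a rational homotopy equivalence if and only if $X$ is $\Q$-good in the sense of \cite{BK72}.
\end{Remark}

\section*{Appendix}
We state the classical results used above, apart from the K\"unneth formula, acyclic models and the Dold--Kan correspondence. None of them needs a finiteness assumption.

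\begin{enumerate}
\renewcommand{\theenumi}{(A\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\item\label{A:koszul} \textit{The Lie operad is Koszul.} The map of operads $\LL_\infty\to\Lie$ that keeps $c_2$ and kills the $c_n$ with $n\geq3$ is a quasi-isomorphism in each arity \cite{GK94}.

\item\label{A:EM} \textit{Cartan--Serre.} For a connected simplicial $\Q$-vector space $Y$, the Hurewicz map extends to an isomorphism of Hopf algebras $\Sym(\pi_*Y)\cong H_*(Y;\Q)$, where $\pi_*Y$ is primitive \cite[Appendix]{MM65}.

\item\label{A:PBW} \textit{Poincar\'e--Birkhoff--Witt and the Koszul complex.} For an unshifted dg Lie algebra $L$ in characteristic $0$, symmetrization is an isomorphism of complexes $\Sym(L)\cong UL$, so that $\Sym(H_*L)\cong H_*(UL)$ \cite[Appendix B]{Qui69}. For a positively graded vector space $W$, the homology of the cobar construction of the coalgebra $\Sym(W)$ is the free graded commutative algebra on the cycles $s^{-1}W$; see \cite[Chapter 3]{LV12}.

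\item\label{A:holim} \textit{Homotopy limits.} The Bousfield--Kan homotopy limit commutes with limits. It preserves objectwise fibrations, and objectwise weak equivalences between diagrams of Kan complexes. A levelwise weak equivalence between towers of fibrations of Kan complexes induces a weak equivalence on limits \cite[Chapters IX and XI]{BK72}. If a coaugmented cosimplicial Kan complex $Z\to Z^\bullet$ has extra codegeneracies, then $Z\to\holim_\Delta Z^\bullet$ is a weak equivalence; this is dual to \cite[Lemma 6.1.3.16]{Lur09}.

\item\label{A:BK} \textit{Completion.} Let $(\Q X)_n$ be the set of finite sums $\sum\lambda_ix_i$ with $x_i\in X_n$, $\lambda_i\in\Q$ and $\sum\lambda_i=1$. This defines a monad on simplicial sets, with cosimplicial resolution $X^\bullet=\Q^{\bullet+1}X$. By definition $\Q_\infty X=\Tot X^\bullet$ \cite[I.4]{BK72}. The cosimplicial space $X^\bullet$ is fibrant, so $\Tot X^\bullet\to\holim_\Delta X^\bullet$ is a weak equivalence \cite[X.4 and XI.4]{BK72}. If the $X_i$ are the components of $X$, then $\coprod_i\Q_\infty X_i\to\Q_\infty X$ is a weak equivalence \cite[I.7]{BK72}. If $X$ is connected and nilpotent, then $X\to\Q_\infty X$ is an isomorphism on rational homology \cite[V.3]{BK72}.
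\end{enumerate}

\end{document}
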